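\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tl}{\mathcal T_\lambda(P)}
\newcommand{\Tp}{\mathcal T_\lambda(P)^+}
\newcommand{\ca}{\mathrm C^*}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}

\begin{document}

\title[The scope of Fell's absorption principle]{The exact scope of Fell's absorption principle for submonoids of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

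\begin{abstract}
Let $L$ be the left regular representation of an arbitrary submonoid $P$ of a group. We determine the isometric representations $V$ for which $L_p\mapsto L_p\otimes V_p$ is completely isometric on the tensor algebra of $P$. This solves a problem of Katsoulis, who had treated left reversible submonoids of amenable groups. We then prove that every isometric representation is absorbed if and only if the connected left ideals of $P$ are closed under intersection. For an Artin monoid this means that its graph is chordal and its cliques are of finite type. We also give a criterion for merely isometric absorption and show that this property is strictly weaker. On the selfadjoint side, we describe the representations absorbed by $L$ itself, in a theorem which contains Katsoulis's theorem on the enhanced left regular representation as a limiting case.
\end{abstract}

\maketitle

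\section{Introduction}

Tensoring the left regular representation of a discrete group $G$ with a unitary representation produces a multiple of the left regular representation. This is Fell's absorption principle. For a submonoid $P\subseteq G$, with left regular representation $L$ on $\ell^2(P)$, and an isometric representation $V$ of $P$, the corresponding question is whether the map
\[
\Phi_V\colon L_p\longmapsto L_p\otimes V_p,\qquad p\in P,
\]
preserves norms. It can be asked for the $\ca$-algebra $\Tl$ generated by $L$, or for the tensor algebra $\Tp=\overline{\operatorname{span}}\{L_p\mid p\in P\}$. We say that \emph{$L$ absorbs $V$} if $\Phi_V$ extends to a complete isometry on $\Tp$.

Absorption results for monoids satisfying independence were obtained by Clou\^atre and Dor-On \cite{ClD}. For general $P$, the best results that we know are due to Katsoulis \cite{Kat}. In the selfadjoint setting he replaces $L$ by the enhanced representation $\bar L=\bigoplus_{n\ge1}L^{\otimes n}$ and determines what $\bar L$ absorbs \cite[Theorem 4.6]{Kat}. For the tensor algebra he proves that $L$ absorbs $V$ whenever $L_p\mapsto V_p$ is completely contractive, and that the converse holds if $P$ is left reversible and $G$ is amenable \cite[Theorem 5.5]{Kat}. (See \cite{Cha} for a description of the completely contractive representations by dilations.) The general case is posed as \cite[Problem 6.2]{Kat}. It needs a different answer: the trivial representation is always absorbed, but it is completely contractive only if $P$ is left reversible and embeds in an amenable group \cite[Theorem 5.4]{Kat}.

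Our main result gives that answer, and also identifies the monoids for which Fell's principle holds with no restriction on $V$. Call a left ideal of $P$ \emph{connected} if it is not the disjoint union of two non-empty left ideals. The empty set counts as a connected left ideal.

\begin{theorem}\label{T:intro}
Let $P$ be any submonoid of a group.
\begin{itemize}
\item[(a)] $L$ absorbs an isometric representation $V$ on $\cH$ if and only if there are isometries $J_x$, $x\in P$, from $\cH$ into one Hilbert space such that $J_{px}V_p=J_x$ for all $p,x\in P$. Equivalently, $L\otimes V$ is a subrepresentation of a multiple of $L$.
\item[(b)] $L$ absorbs every isometric representation if and only if the intersection of any two connected left ideals of $P$ is connected.
\end{itemize}
\end{theorem}

After the preliminaries of Section~\ref{S:pre}, we treat the selfadjoint theory in Section~\ref{S:sa}. Theorem~\ref{T:sa} determines the representations absorbed by $\bigoplus_{n=1}^mL^{\otimes n}$ for each $1\le m\le\infty$. The case $m=\infty$ is \cite[Theorem 4.6]{Kat}, and the case $m=1$ settles the question for $\Tl$.

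Part (a) of Theorem~\ref{T:intro} is proved in Section~\ref{S:nsa}, together with a version for non-isometric representations. The argument adapts the passage from Fourier multipliers to Schur multipliers of Bo\.zejko--Fendler \cite{BF} and Jolissaint \cite{Jol}. Part (b) is proved in Section~\ref{S:all} and applied there to Artin monoids. Its formulation was suggested by a theorem of Chen \cite{Chen}: all diagrams of sets and injections over a finite poset can be amalgamated exactly when all upward closed subsets are simply connected. Our ordered sets are infinite, and we use instead the completion method for chordal graphs of \cite{GJSW,PPS}.

The problem in \cite{Kat} is worded for isometric maps, while the partial answer given there concerns completely isometric ones. Section~\ref{S:iso} deals with the literal wording. Theorem~\ref{T:iso} characterizes when $\Phi_V$ is isometric, though less explicitly than Theorem~\ref{T:intro}(a). Theorem~\ref{T:ex} shows that the two readings have different answers, and that an absorbed representation need not extend to a unitary one. We close with some remarks and questions.

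\section{Positive kernels and other prerequisites}\label{S:pre}

Throughout, $P$ is a submonoid of a discrete group $G$, and $l$ is the left regular representation of $G$. Representations are unital and act on non-zero Hilbert spaces. A \emph{subrepresentation} is, up to unitary equivalence, the restriction to an invariant subspace, which need not be reducing. For $f=\sum c_pp\in\bC[P]$ we write $f(V)=\sum c_pV_p$. The monoid $P$ is \emph{left reversible} if $pP\cap qP\ne\emptyset$ for all $p,q$, and \emph{right reversible} if $Pp\cap Pq\neq\emptyset$ for all $p,q$.

A kernel $k\colon P\times P\to B(\cH)$ is \emph{positive} if $[k(x,y)]_{x,y\in F}\geq0$ for every finite $F\subseteq P$. This holds exactly when $k(x,y)=J_x^*J_y$ for some operators $J_x$ from $\cH$ into a Hilbert space $\cK$. We use Arveson's extension theorem in the following form: a unital complete contraction from a unital subspace of a $\ca$-algebra into $B(\cH)$ has a completely positive extension to the $\ca$-algebra. See \cite{Pau} for background.

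A graph is \emph{chordal} if it has no induced cycle of length at least four. By a theorem of Dirac \cite{Dir}, every non-empty finite chordal graph has a \emph{simplicial} vertex, that is, one whose neighbours are pairwise adjacent.

For $1\le m\le\infty$ let $\Omega_m$ be the set of non-empty finite tuples in $P$ of length at most $m$, with $P$ acting coordinatewise. The associated isometric representation on $\ell^2(\Omega_m)$ is $L^{[m]}=\bigoplus_{n=1}^mL^{\otimes n}$. Thus $L^{[1]}=L$ and $L^{[\infty]}=\bar L$. The usual Fell intertwiner gives one half of every absorption statement.

\begin{lemma}\label{L:summand}
If $V$ is an isometric representation of $P$, then $L^{[m]}$ is a direct summand of $L^{[m]}\otimes V$.
\end{lemma}

\begin{proof}
Fix a unit vector $h$ and put $U\de_\omega=\de_\omega\otimes V_{\omega_1}h$, where $\omega_1$ is the first entry of $\omega\in\Omega_m$. Then $U$ is an isometry and $(L^{[m]}_p\otimes V_p)U=UL^{[m]}_p$. Moreover $(L^{[m]}_p\otimes V_p)^*U\de_\omega$ equals $U\de_{p^{-1}\omega}$ if $\omega\in p\Omega_m$, and $0$ otherwise. So the range of $U$ is reducing.
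\end{proof}

\section{Absorption for semigroup $\ca$-algebras}\label{S:sa}

We use the notation of \cite{LaS,Kat}. For a word $a=(p_1,\dots,p_{2k})$ in $P$ put
\[
\dot a=p_1^{-1}p_2\cdots p_{2k-1}^{-1}p_{2k},\qquad
\dot V_a=V_{p_1}^*V_{p_2}\cdots V_{p_{2k-1}}^*V_{p_{2k}}.
\]
The word is \emph{neutral} if $\dot a=e$. In that case $\dot L_a$ is the projection onto $\ell^2(K(a))$ for a right ideal $K(a)\subseteq P$. Reversing a neutral word does not change $K(a)$, and concatenating two of them gives $K(ab)=K(a)\cap K(b)$. Let $K_m(a)\subseteq\Omega_m$ consist of the tuples with all entries in $K(a)$, so that $\dot L^{[m]}_a$ is the projection onto $\ell^2(K_m(a))$. The condition below is a pointwise form of the relation (T4) of Laca and Sehnem \cite{LaS}.

\begin{theorem}[Absorption; selfadjoint version]\label{T:sa}
Let $V$ be an isometric representation of $P$ and let $1\le m\le\infty$. The following are equivalent.
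\begin{itemize}
\item[(i)] The map $L^{[m]}_p\mapsto L^{[m]}_p\otimes V_p$ extends to an injective $*$-homomorphism on $\ca(L^{[m]})$.
\item[(ii)] If $a,b_1,\dots,b_n$ are neutral words with $K_m(a)=\bigcup_iK_m(b_i)$, then
\begin{equation}\label{E:local}
\prod_{\{i\,\mid\,\omega\in K_m(b_i)\}}(\dot V_a-\dot V_{b_i})=0\qquad\text{for every }\omega\in K_m(a).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Put $W=L^{[m]}\otimes V$. Each of (i) and (ii) implies that, for neutral $a$, the operator $\dot W_a$ depends only on $K(a)$; for (ii) take $n=1$. So we may assume this. The operators $\dot W_a$ are then commuting projections, with $\dot W_b\le\dot W_a$ whenever $K(b)\subseteq K(a)$.

Suppose that $K_m(a)=\bigcup_iK_m(b_i)$. The operator $\prod_i(\dot W_a-\dot W_{b_i})$ is block diagonal over $\Omega_m$, and its blocks outside $K_m(a)$ vanish. Its block at $\omega\in K_m(a)$ is the product in \eqref{E:local}, because the remaining factors equal $\dot V_a$ and act as the identity on the others. Hence (ii) is equivalent to
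\begin{equation}\label{E:global}
\prod_i(\dot W_a-\dot W_{b_i})=0\quad\text{whenever }K_m(a)=\bigcup_iK_m(b_i).
\end{equation}
Since $L^{[m]}$ satisfies \eqref{E:global}, (i) implies (ii).

Conversely, assume \eqref{E:global}. Lemma~\ref{L:summand} gives a $*$-homomorphism $\rho\colon\ca(W)\to\ca(L^{[m]})$ with $\rho(W_p)=L_p^{[m]}$, and we must show that it is injective. Let $\mathcal D$ be the closed span of the $\dot W_a$ with $a$ neutral. Finitely many of these generate a finite-dimensional unital algebra whose minimal projections have the form $Q=\dot W_a\prod_i(1-\dot W_{b_i})$. If $\rho(Q)=0$, then $K_m(a)=\bigcup_iK_m(ab_i)$, and so $Q=0$. Thus $\rho$ is isometric on $\mathcal D$.

Let $E$ and $E_0$ be the faithful expectations onto the block diagonal operators on $\ell^2(\Omega_m)\otimes\cH$ and the diagonal operators on $\ell^2(\Omega_m)$. They fix the monomials given by neutral words and annihilate the others. Hence $E(\ca(W))=\mathcal D$ and $\rho E=E_0\rho$. If $\rho(T)=0$, then $\rho(E(T^*T))=0$, so $E(T^*T)=0$ and $T=0$.
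\end{proof}

\begin{remark}
For $m=\infty$, a cover as in (ii) must have $K(b_i)=K(a)$ for some $i$. Otherwise a tuple $(x_1,\dots,x_n)$ with $x_i\in K(a)\setminus K(b_i)$ is not covered. So (ii) says only that $\dot V_a=\dot V_b$ when $K(a)=K(b)\ne\emptyset$, and we recover \cite[Theorem 4.6]{Kat}.

For $m=1$ the condition can be much stronger. In $P=\bN\setminus\{1\}$ we have $(2+P)\cap(3+P)=(5+P)\cup(6+P)$. Taking $\omega=5$ and $\omega=6$ in \eqref{E:local} gives $V_5\cH=V_6\cH$. Cancelling isometries, we get $V_2\cH=V_3\cH=V_4\cH$, so $V_2$ and $V_3$ are surjective. For this monoid, therefore, $\Phi_V$ extends to a $*$-homomorphism only when $V$ is unitary.
\end{remark}

\begin{corollary}\label{C:rigid}
The map $\Phi_V$ extends to an injective $*$-homomorphism on $\Tl$ for every isometric representation $V$ if and only if any two principal right ideals of $P$ are disjoint or nested.
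\end{corollary}

\begin{proof}
Assume the condition on ideals. If $L_p^*L_q\neq0$, then there is $r\in P$ with $q=pr$ or $p=qr$, and accordingly $V_p^*V_q$ equals $V_r$ or $V_r^*$ in every isometric representation. Reducing a neutral word $a$ with $K(a)\neq\emptyset$ in this way gives $K(a)=pP$ and $\dot V_a=V_pV_p^*$ for some $p$. This projection depends only on $pP$. In any cover of $pP$ as in Theorem~\ref{T:sa}(ii), a member containing $p$ equals $pP$. Hence \eqref{E:local} holds.

Now suppose that $px=qy=z$ while $pP$ and $qP$ are not nested. Then $x\notin Py$ and $y\notin Px$. Take unit vectors $h,h'\in\bC^2$ which are neither parallel nor orthogonal, and restrict $L\otimes1$ to the closed span of $\ell^2(Px)\otimes h$ and $\ell^2(Py)\otimes h'$. For the resulting representation $V$, the projections $V_pV_p^*$ and $V_qV_q^*$ act on $\de_z\otimes\bC^2$ as the projections onto $\bC h$ and $\bC h'$. They do not commute, although $pP\cap qP\neq\emptyset$. So \eqref{E:local} fails with $n=1$.
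\end{proof}

\section{Absorption for the tensor algebra}\label{S:nsa}

Let $T$ be a representation of $P$ on $\cH$, not necessarily isometric. A \emph{kernel for $T$} is a positive kernel $k\colon P\times P\to B(\cH)$ such that
\[
k(px,x)=T_p\qquad\text{for all }p,x\in P.
\]
No invariance is required of the other values of $k$.

\begin{proposition}\label{P:kernel}
The map $\Phi_T\colon L_p\mapsto L_p\otimes T_p$ extends to a complete contraction on $\Tp$ if and only if $T$ has a kernel.
\end{proposition}

\begin{proof}
Let $k_0(x,y)$ be the compression of $l_{xy^{-1}}$ to $\ell^2(P)$. This is a kernel for $L$. Suppose that $\Phi_T$ is completely contractive, and let $\Psi\colon B(\ell^2(P))\to B(\ell^2(P)\otimes\cH)$ be a completely positive extension. Put $\iota_xh=\de_x\otimes h$ and
\[
k(x,y)=\iota_x^*\,\Psi(k_0(x,y))\,\iota_y .
\]
This kernel is positive, and $k(px,x)=\iota_{px}^*(L_p\otimes T_p)\iota_x=T_p$.

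Conversely, let $k(x,y)=J_x^*J_y$ be a kernel for $T$. Since $k(x,x)=1$, the formula
\begin{equation}\label{E:J}
J(\de_x\otimes h)=\de_x\otimes J_xh
\end{equation}
defines an isometry. We have $J^*(L_p\otimes1)J(\de_x\otimes h)=\de_{px}\otimes J_{px}^*J_xh=\de_{px}\otimes T_ph$. So $\Phi_T$ is a compression of an ampliation.
\end{proof}

\begin{theorem}[Absorption; non-selfadjoint version]\label{T:nsa}
Let $P$ be a submonoid of a group $G$ and let $V$ be an isometric representation of $P$ on $\cH$. The following are equivalent.
\begin{itemize}
\item[(i)] $L$ absorbs $V$.
\item[(ii)] $\Phi_V$ extends to a complete contraction on $\Tp$.
\item[(iii)] $V$ has a kernel.
\item[(iv)] There are a Hilbert space $\cK$ and isometries $J_x\colon\cH\to\cK$ with $J_{px}V_p=J_x$ for all $p,x\in P$.
\item[(v)] $L\otimes V$ is a subrepresentation of a multiple of $L$.
\item[(vi)] $L\otimes V$ is a subrepresentation of $U|_P$ for a unitary representation $U$ of $G$.
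\end{itemize}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Lemma~\ref{L:summand} and Proposition~\ref{P:kernel}. If $J_x^*J_y$ is a kernel for $V$, then $J_{px}V_p$ and $J_x$ are isometries with $(J_{px}V_p)^*J_x=V_p^*V_p=1$, so they are equal. Thus (iii) implies (iv). Given (iv), the isometry \eqref{E:J} satisfies $J(L_p\otimes V_p)=(L_p\otimes1)J$, which is (v). Clearly (v) implies (ii), and it implies (vi) with $U=l\otimes1$. Finally, given (vi), put $J_xh=U_x^*(\de_x\otimes h)$. Then $J_{px}V_ph=U_x^*U_p^*U_p(\de_x\otimes h)=J_xh$, which is (iv).
\end{proof}

The assumption that the representation is isometric can also be removed.

\begin{theorem}\label{T:contr}
For any representation $T$ of $P$ on $\cH$, the map $\Phi_T$ extends to a complete isometry on $\Tp$ if and only if $T$ has a kernel and $\|\sum_{p\in F}T_p^*T_p\|=|F|$ for every finite $F\subseteq P$.
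\end{theorem}

\begin{proof}
For necessity, use Proposition~\ref{P:kernel} and apply $\Phi_T$ to the column $(L_p)_{p\in F}$.

Conversely, the kernel makes $\Phi_T$ completely contractive, so each $T_p$ is a contraction. For each finite $F$, the norm condition gives a state on $B(\cH)$ taking the value $1$ at $T_p^*T_p$ for all $p\in F$. By compactness, a single state does so for all $p\in P$. Let $\sigma$ be its GNS representation, with cyclic unit vector $h$. Then $\de_x\mapsto\de_x\otimes\sigma(T_x)h$ is an isometry intertwining $L_p$ with $L_p\otimes\sigma(T_p)$. Hence $(\mathrm{id}\otimes\sigma)\Phi_T$ does not decrease any matrix norm, and neither does $\Phi_T$.
\end{proof}

\section{The monoids that absorb every isometric representation}\label{S:all}

A left ideal $Z\subseteq P$ is connected exactly when every function $u$ on $Z$ satisfying $u(pz)=u(z)$, for all $p\in P$ and $z\in Z$, is constant. It follows that principal left ideals are connected, and so is the union of two connected left ideals which meet. Let $\Gamma(P)$ be the graph with vertex set $P$ in which distinct $x,y$ are adjacent when $Px\cap Py\neq\emptyset$.

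Let $Z\subseteq G$ satisfy $PZ\subseteq Z$. A \emph{cocycle} on $Z$ is a map $c\colon P\times Z\to\{\pm1\}$ with $c(pq,z)=c(p,qz)c(q,z)$. It defines an isometric representation $V^c$ on $\ell^2(Z)$ by
\[
V^c_p\de_z=c(p,z)\de_{pz}.
\]
The cocycle is a \emph{coboundary} if it has the form $\partial u(p,z)=u(pz)u(z)$ for some $u\colon Z\to\{\pm1\}$.

\begin{theorem}[Absorption; unrestricted version]\label{T:all}
For a submonoid $P$ of a group, the following are equivalent.
\begin{itemize}
\item[(i)] $L$ absorbs every isometric representation of $P$.
\item[(ii)] Every cocycle on a left ideal of $P$ is a coboundary.
\item[(iii)] The intersection of any two connected left ideals is connected.
\item[(iv)] Each $Px\cap Py$ is connected, the graph $\Gamma(P)$ is chordal, and $\bigcap_{x\in F}Px\neq\emptyset$ for every finite clique $F$ of $\Gamma(P)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $c$ be a cocycle on a non-empty left ideal $Z$. Take isometries $J_x$ for $V^c$ as in Theorem~\ref{T:nsa}(iv). The unit vectors $v_z=J_z\de_z$, $z\in Z$, satisfy
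\[
v_z=J_{pz}V^c_p\de_z=c(p,z)v_{pz}.
\]
Choose a function $\epsilon$ from the unit sphere to $\{\pm1\}$ with $\epsilon(-v)=-\epsilon(v)$. Then $c=\partial u$ for $u(z)=\epsilon(v_z)$.

(ii)$\Rightarrow$(iii). Let $Z_1,Z_2$ be connected, and suppose that $Z_1\cap Z_2$ is the disjoint union of left ideals $C_+$ and $C_-$. Let $w$ be $-1$ on $C_-$ and $1$ elsewhere. Since $\partial w=1$ on $Z_1\cap Z_2$, the formulas
\begin{equation}\label{E:twist}
c=1\ \text{ on }Z_1,\qquad c=\partial w\ \text{ on }Z_2
\end{equation}
define a cocycle on $Z_1\cup Z_2$. Write $c=\partial u$. Then $u$ is constant on $Z_1$ and $uw$ is constant on $Z_2$. So $w$ is constant on $Z_1\cap Z_2$, and one of $C_\pm$ is empty.

(iii)$\Rightarrow$(iv). The first assertion is immediate. Suppose that $x_1,\dots,x_n$ is an induced cycle with $n\geq4$. The left ideal $Px_2\cup\dots\cup Px_n$ is connected. Its intersection with $Px_1$ is the disjoint union of the non-empty left ideals $Px_1\cap Px_2$ and $Px_1\cap Px_n$, contrary to (iii).

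For the last assertion, we show that connected left ideals $Z_1,\dots,Z_n$ which meet pairwise have a common point. If $n=3$, the connected left ideal $(Z_1\cup Z_2)\cap Z_3$ is the union of $Z_1\cap Z_3$ and $Z_2\cap Z_3$, so these two meet. If $n>3$, the left ideals $Z_1,\dots,Z_{n-2},Z_{n-1}\cap Z_n$ are connected and meet pairwise by the case $n=3$, so induction applies.

(iv)$\Rightarrow$(i). Let $V$ be an isometric representation on $\cH$. If $x,y$ are equal or adjacent, put
\[
\kappa(x,y)=V_{zx^{-1}}^*V_{zy^{-1}},\qquad z\in Px\cap Py.
\]
The right side is unchanged when $z$ is replaced by $pz$. As $Px\cap Py$ is connected, it does not depend on $z$. Taking $z=px$ shows that $\kappa(px,x)=V_p$.

\smallskip
\noindent\textbf{Claim.} For each finite $F\subseteq P$ there are isometries $J_x\colon\cH\to\cK$, $x\in F$, with $J_x^*J_y=\kappa(x,y)$ for all adjacent $x,y\in F$.
\smallskip

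We use induction on $|F|$, the empty case being vacuous. Let $x$ be a simplicial vertex of the graph induced on $F$, and let $N$ be its set of neighbours in $F$. Choose isometries $J_y\colon\cH\to\cK$ for $F\setminus\{x\}$. Since $N\cup\{x\}$ is a clique, there is $z$ lying in $Py$ for all $y\in N\cup\{x\}$. Put $R_y=V_{zy^{-1}}$ for these $y$. Then
\[
R_y^*R_{y'}=\kappa(y,y')=J_y^*J_{y'},\qquad y,y'\in N.
\]
Let $Q$ be the projection onto the closed span of the ranges of the $R_y$, $y\in N$. By the last identity there is an isometry $U\colon Q\cH\to\cK$ with $UR_y=J_y$ for $y\in N$. Enlarge $\cK$ to $\cK\oplus\cH$ and set
\[
J_xh=UQR_xh\oplus(1-Q)R_xh .
\]
This is an isometry, and $J_y^*J_x=R_y^*QR_x=R_y^*R_x=\kappa(y,x)$ for $y\in N$. The claim follows.

Extend the kernel $J_x^*J_y$ on $F\times F$ by zero to a positive kernel $k_F$ on $P\times P$. Its values are contractions, so the net $(k_F)$ has a cluster point $k$ in the topology of pointwise weak operator convergence. Then $k$ is a kernel for $V$, and Theorem~\ref{T:nsa} applies.
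\end{proof}

If $P$ is right reversible, every left ideal is connected and (iii) holds trivially. In that case (i) also follows from Laca's unitary dilation theorem \cite{Laca}. Artin monoids show how much further Theorem~\ref{T:all} reaches.

Let $(m_{st})$ be a Coxeter matrix over a finite set $S$. The Artin monoid $P$ has generating set $S$ and relations $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side, whenever $m_{st}<\infty$. It embeds in a group \cite{Par}. The submonoid $P_T$ generated by $T\subseteq S$ is the Artin monoid of the restricted matrix, and $T$ is of \emph{finite type} if its Coxeter group is finite. We need two facts from \cite{BS}.
\begin{itemize}
\item[(A1)] If $sx=ty$ for distinct $s,t\in S$, then $m_{st}<\infty$ and $sx=(sts\cdots)z$ for some $z\in P$, with $m_{st}$ letters in the bracket.
\item[(A2)] $\bigcap_{t\in T}Pt\neq\emptyset$ if and only if $T$ is of finite type. In that case $P_T$ is right reversible.
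\end{itemize}

\begin{corollary}\label{C:artin}
Let $P$ be an Artin monoid, and let $\Gamma$ be the graph on $S$ which joins distinct $s,t$ when $m_{st}<\infty$. Then $L$ absorbs every isometric representation of $P$ if and only if $\Gamma$ is chordal and every clique of $\Gamma$ is of finite type.
\end{corollary}

\begin{proof}
By (A2), $\Gamma$ is the subgraph of $\Gamma(P)$ induced on $S$. Necessity therefore follows from Theorem~\ref{T:all}(iv) and (A2).

For sufficiency, we first observe that for each $T\subseteq S$ the monoid $P$ is a disjoint union of sets of the form $P_Ty$. Indeed, the operation of deleting a left factor $t\in T$ decreases length, and it is locally confluent by (A1) and cancellation. By Newman's lemma, each element lies in $P_Ty$ for exactly one $y$ having no left factor in $T$.

We verify Theorem~\ref{T:all}(ii) by induction on $|S|$. If $\Gamma$ is complete, then $P$ is right reversible and we are done. Otherwise let $s$ be a simplicial vertex, with set of neighbours $S_0$. Put $S_1=S\setminus\{s\}$, $S_2=S_0\cup\{s\}$ and $P_i=P_{S_i}$. The induction hypothesis applies to $P_1$ and $P_2$, and $P_0$ is right reversible.

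Let $c$ be a cocycle on a left ideal $Z$ of $P$. For $i=1,2$, the observation above splits $Z$ into disjoint right translates of left ideals of $P_i$. Hence the restriction of $c$ to $P_i\times Z$ is a coboundary. After multiplying $c$ by a coboundary, we may assume that $c=1$ on $P_1\times Z$ and $c=\partial w$ on $P_2\times Z$. In particular $w$ is $P_0$-invariant.

Since $P_0$ is right reversible, the condition $P_0x\cap P_0y\ne\emptyset$ defines an equivalence relation on $P$. The function $w$ is constant on the part of each class lying in $Z$, so it extends to a $P_0$-invariant function $w\colon P\to\{\pm1\}$. Let $P_1$ and $P_2$ act on $P\times\{\pm1\}$ by
\[
p(x,\epsilon)=(px,\epsilon)\quad(p\in P_1),\qquad
p(x,\epsilon)=(px,w(px)w(x)\epsilon)\quad(p\in P_2).
\]
These actions agree on $P_0$, and each defining relation of $P$ involves only letters of $S_1$ or only letters of $S_2$. They therefore combine to an action of $P$, which extends $c$ to a cocycle on all of $P$. Such a cocycle is a coboundary, because $c(p,x)=c(px,e)c(x,e)$.
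\end{proof}

In particular, a right-angled Artin monoid absorbs all its isometric representations exactly when its commutation graph is chordal. The principle holds for free monoids and braid monoids. It fails for the product of two free monoids of rank two, and for the Artin monoid of type $\tilde A_2$.

\section{Isometric and completely isometric absorption differ}\label{S:iso}

We now ask only that $\Phi_V$ be isometric. In the situation of Theorem~\ref{T:nsa}(iv), for any $\xi\colon P\to\cH$ the function $\eta(x)=J_x\xi(x)$ satisfies $\langle V_p\xi(x),\xi(px)\rangle=\langle\eta(x),\eta(px)\rangle$. Isometric absorption is equivalent to a summed and approximate form of this identity.

\begin{theorem}\label{T:iso}
Let $V$ be an isometric representation of $P$ on $\cH$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Phi_V$ extends to an isometry on $\Tp$.
\item[(ii)] $\Phi_V$ extends to a contraction on $\Tp$.
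\item[(iii)] For every finitely supported $\xi\colon P\to\cH$, the function $p\mapsto\sum_x\langle V_p\xi(x),\xi(px)\rangle$ is in the pointwise closure of the functions $p\mapsto\sum_x\langle\eta(x),\eta(px)\rangle$, where $\eta\colon P\to\ell^2(\bN)$ is finitely supported.
\end{itemize}
If $P$ is not left reversible, they are also equivalent to
\begin{itemize}
\item[(iv)] Every cyclic subrepresentation of $L\otimes V$ extends to a completely contractive representation of $\Tp$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $W=L\otimes V$. Lemma~\ref{L:summand} shows that (i) and (ii) are equivalent. The two sums in (iii) are $\langle W_p\xi,\xi\rangle$ and $\langle(L_p\otimes1)\eta,\eta\rangle$.

Assume (ii) and let $\|\xi\|=1$. The unital contractive functional $L_p\mapsto\langle W_p\xi,\xi\rangle$ extends to a state on $B(\ell^2(P))$. Every state is a weak* limit of convex combinations of vector states given by finitely supported vectors. This proves (iii).

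Assume (iii). For $f\in\bC[P]$, the numerical range of $f(W)$ lies in the closure of that of $f(L)$. So $\|f(W)\|\le2\|f(L)\|$, and $\Phi_V$ extends to a bounded unital homomorphism which preserves positivity of real parts. Let $T\in\Tp$ have norm less than $1$. Then $(1+T)(1-T)^{-1}$ has positive real part. Hence so does $(1+\Phi_V(T))(1-\Phi_V(T))^{-1}$, which means that $\|\Phi_V(T)\|\le1$. This proves (ii).

Clearly (iv) implies (ii). Assume (ii), and suppose that $rP\cap sP=\emptyset$. The right ideals $r^isP$, $i\geq0$, are pairwise disjoint. Applying (ii) to $\sum_ir^isf_i$, where $f_i\in\bC[P]$, we obtain
\begin{equation}\label{E:col}
\Big\|\sum_if_i(W)^*f_i(W)\Big\|\le\Big\|\sum_if_i(L)^*f_i(L)\Big\|.
\end{equation}
For a finite Hermitian matrix $[c_{pq}]_{p,q\in F}$ write $h(W)=\sum c_{pq}W_p^*W_q$, and similarly for $L$. Adding a large constant $\tau$ to the diagonal makes the matrix positive, and adds the scalar $\tau|F|$ to both $h(W)$ and $h(L)$. So \eqref{E:col} gives $\max\operatorname{sp}h(W)\le\max\operatorname{sp}h(L)$. Applied to $\pm h$, this shows that $L_p^*L_q\mapsto W_p^*W_q$ defines a unital positive map on the span of the $L_p^*L_q$.

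For each unit vector $\zeta$ there is therefore a state $\psi$ on $\Tl$ with $\psi(L_p^*L_q)=\langle W_q\zeta,W_p\zeta\rangle$. Let $\pi$ be its GNS representation, with cyclic vector $\eta$. Then $W_p\zeta\mapsto\pi(L_p)\eta$ extends to an isometric intertwiner, and (iv) follows.
\end{proof}

These conditions are not automatic. The next example is modelled on Malcev's quadrangle condition.

\begin{example}
In the free group on $s_1,s_2,g,t$, let $P$ be generated by $x=t$, $y=gt$, $a_j=s_jg$ and $b_j=s_j$, $j=1,2$. Put $f=a_1+b_1+a_2-b_2$. Both operators $L_{b_j}^*L_{a_j}$ equal the compression of $l_g$ to $\ell^2(P)$, and the cross terms with different indices vanish. Hence $f(L)^*f(L)=4$.

The left ideal $Px\cap Py$ is the disjoint union of $C_+=Pa_1x$ and $C_-=Pa_2x$. Define $c$ by \eqref{E:twist}, with $Z_1=Px$ and $Z_2=Py$. Then
\[
f(V^c)(\de_x+\de_y)=2\de_{a_1x}+2\de_{a_2x}+\de_{b_1x}-\de_{b_2x}+\de_{a_1y}+\de_{a_2y},
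\]
so $\|f(V^c)\|\ge\sqrt6>2$. The map $\de_z\mapsto\de_z\otimes\de_z$ embeds $V^c$ in $L\otimes V^c$. Thus $\Phi_{V^c}$ is not contractive.
\end{example}

A representation which extends to a unitary representation $U$ of $P$ is absorbed: take $J_x=U_x^*|_{\cH}$ in Theorem~\ref{T:nsa}(iv). So absorption lies between having a unitary extension and $\Phi_V$ being isometric. We construct one monoid which separates it from both.

Write $\bZ^2$ multiplicatively, with basis $g_1,g_2$, and put
\[
X=\{e,g_1,g_2,g_1g_2\},\qquad D=\{e,g_1^{\pm1},g_2^{\pm1}\}.
\]
Let $G$ be the free product of $\bZ^2$ with the free group on $s_1,s_2,t$. For the rest of this section, $P\subseteq G$ is generated by the eight elements
\[
a_j=s_jg_j,\quad b_j=s_j\quad(j=1,2),\qquad x_\ga=\ga t\quad(\ga\in X).
\]
They satisfy $a_jx_\ga=b_jx_{g_j\ga}$ whenever $\ga,g_j\ga\in X$.

Each element of $G$ has a unique reduced form $\ga_0\ell_1\ga_1\cdots\ell_n\ga_n$, with $\ga_i\in\bZ^2$ and letters $\ell_i\in\{s_1^{\pm1},s_2^{\pm1},t^{\pm1}\}$. We call $\ga_n$ its \emph{tail}. A product $p$ of $n$ generators has $n$ letters, all positive, and we write $|p|=n$. If $n\ge1$, then either $\ga_0=e$ and $\ell_1=s_j$, or $\ga_0\in X$ and $\ell_1=t$.

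\begin{lemma}\label{L:tail}
We have $P^{-1}P\cap\bZ^2=D$, and the tail of every element of $P^{-1}P$ lies in $X^{-1}D$.
\end{lemma}

\begin{proof}
Let $p,q\in P$ and $k=|q|$. Put $B=\{e,g_j\}$ if the last letter of $q$ is $s_j$, and $B=\{e\}$ otherwise. The tail $\ga'$ of $q$ lies in $B$. If some letter of $q$ survives in $p^{-1}q$, then $p^{-1}q\notin\bZ^2$ and its tail is $\ga'$. Otherwise $p$ and $q$ have the same first $k$ letters, and the tail of $p^{-1}q$ is $\ga_k^{-1}\ga'$, where $\ga_k\in BX$ comes from the reduced form of $p$. This tail lies in $X^{-1}B^{-1}B\subseteq X^{-1}D$. If moreover $p^{-1}q\in\bZ^2$, then $|p|=k$, so $\ga_k\in B$ and $p^{-1}q\in D$. Finally, $b_j^{-1}a_j=g_j$.
\end{proof}

For an isometric representation $W$ of $P$ put $A_j=W_{b_j}^*W_{a_j}$. Call $W$ \emph{admissible} if the following hold, where $W_{x_\ga}=0$ for $\ga\notin X$.
\begin{itemize}
\item[(R1)] $W_u^*W_v=0$ for distinct generators $u,v$, unless $\{u,v\}=\{a_j,b_j\}$ for some $j$.
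\item[(R2)] $A_jW_u=A_j^*W_u=0$ for $u\in\{a_1,a_2,b_1,b_2\}$.
\item[(R3)] $A_jW_{x_\ga}=W_{x_{g_j\ga}}$ and $A_j^*W_{x_\ga}=W_{x_{g_j^{-1}\ga}}$ for $\ga\in X$.
\end{itemize}
Each relation has the form $W_p^*W_q=W_r$ with $q=pr$, or $W_p^*W_q=0$ with $pP\cap qP=\emptyset$. The disjointness follows from the description of $(\ga_0,\ell_1)$ above, after cancelling the initial $s_j$ in (R2) and (R3). Consequently every subrepresentation of any $L\otimes V$, with $V$ isometric, is admissible. The \emph{wandering space} of $W$ is $\bigcap_u\ker W_u^*$, where $u$ runs over the generators.

\begin{lemma}\label{L:reduce}
For $p,q\in P$ and admissible $W$, the operator $W_p^*W_q$ equals one of
\[
0,\quad 1,\quad A_j,\quad A_j^*,\quad W_r,\quad W_r^*\qquad(r\ne e),
\]
and the expression can be chosen independently of $W$. If $|q|>|p|$, it is $0$ or $W_r$.
\end{lemma}

\begin{proof}
There is nothing to prove if $p=e$ or $q=e$. Otherwise write $p=up'$ and $q=vq'$ with $u,v$ generators. By (R1), $W_u^*W_v$ is $0$, $1$, $A_j$ or $A_j^*$. In the last two cases, unless $p'=q'=e$, this factor combines with a neighbouring generator by (R2), (R3) or their adjoints. So we obtain $0$, $A_j$, $A_j^*$, or a product $W_{p''}^*W_{q''}$ in which both lengths have dropped by one. Now use induction.
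\end{proof}

\begin{theorem}\label{T:ex}
The monoid $P$ just defined has the following properties.
\begin{itemize}
\item[(i)] $\Phi_V$ extends to an isometry on $\Tp$ for every isometric representation $V$.
\item[(ii)] For some isometric representation $V$, this isometry is not completely isometric.
\item[(iii)] Some isometric representation is absorbed by $L$ but is not a subrepresentation of any unitary representation of $P$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Define $S_j$ on $\ell^2(X)$ by $S_j\de_\ga=\de_{g_j\ga}$ if $g_j\ga\in X$, and $S_j\de_\ga=0$ otherwise. Call a pair of operators \emph{standard} if it is unitarily equivalent to a compression of a multiple of $(S_1,S_2)$. Direct sums and compressions of standard pairs are standard. Under $\ell^2(X)=\bC^2\otimes\bC^2$ we have $S_1=S\otimes1$ and $S_2=1\otimes S$, where $S$ is the $2\times2$ nilpotent Jordan block. The numerical range of $S$ is the closed disc of radius $1/2$. Compressing to product vectors, we see that every pair of scalars of modulus at most $1/2$ is standard.

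Let $W=L\otimes V$, with wandering space $M$. By (R1)--(R3), the space $M^\perp$ reduces $(A_1,A_2)$, and there the pair is a multiple of $(S_1,S_2)$ plus a zero summand. Also $(L_{b_j}^*L_{a_j})^2=0$, by (R2), (R3) and the identity $L_{b_j}^*L_{a_j}\de_e=0$. So each $A_j$ is a contraction of square zero, and has numerical radius at most $1/2$.

Fix $\zeta\in\ell^2(P)\otimes\cH$. Choose a unit vector $\zeta_0\in M$ such that $\zeta$ lies in $\mathcal E=\bC\zeta_0\oplus M^\perp$. This subspace is invariant for $W$. By the previous paragraph, the compression of $(A_1,A_2)$ to $\mathcal E$ is standard. Hence so is its compression to the wandering space $M'$ of $W|_{\mathcal E}$.

The subspaces $W_pM'$ span $\mathcal E$. Indeed, iterating the definition of $M'$ gives, for every $n$,
\[
\mathcal E=\overline{\sum_{|p|<n}W_pM'}\ \oplus\ \overline{\sum_{|q|=n}W_q\mathcal E},
\]
where the sum is orthogonal by Lemma~\ref{L:reduce}. A vector of $\mathcal E$ orthogonal to every $W_pM'$ is thus supported on $\{x\mid |x|\geq n\}$ for every $n$, and so it is zero.

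Let $W^0$ be the restriction of $L$ to $\ell^2(\bigcup_{\ga\in X} Px_\ga)$. The vectors $\de_{x_\ga}$ are wandering for $W^0$, and on their span the pair associated with $W^0$ is $(S_1,S_2)$. So there is an isometry $U$ from $M'$ into the wandering space of a multiple $W^0\otimes1$ which preserves the matrix coefficients of $A_1$ and $A_2$. For $r\neq e$, the operators $W_r$ and $W_r^*$ have zero matrix coefficients between wandering vectors. Lemma~\ref{L:reduce} therefore gives
\[
\langle W_q\xi,W_p\xi'\rangle=\langle(W_q^0\otimes1)U\xi,(W_p^0\otimes1)U\xi'\rangle,\qquad p,q\in P,\ \ \xi,\xi'\in M'.
\]
Thus $W|_{\mathcal E}$ is a subrepresentation of a multiple of $L$, and $\|f(W)\zeta\|\le\|f(L)\|\,\|\zeta\|$ for all $f\in\bC[P]$. Since $\zeta$ was arbitrary, $\Phi_V$ is contractive. It is isometric by Lemma~\ref{L:summand}.

(ii) By Lemma~\ref{L:tail}, $Px_\ga$ meets $Px_{\ga'}$ exactly when $\ga'\ga^{-1}\in D$. So the four elements $x_\ga$ form an induced cycle of $\Gamma(P)$, and Theorem~\ref{T:all} applies.

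(iii) Let $Y=\{g_1^ig_2^j\mid0\le i,j\le2\}\setminus\{g_1g_2\}$, and put $Z=\bigcup_{\eta\in Y}P\eta\subseteq G$. By Lemma~\ref{L:tail}, the intersection graph of the sets $P\eta$ is a cycle of length eight. Define $u_\eta\colon P\eta\to\{\pm1\}$ as follows: $u_\eta=1$ for $\eta\ne e$, while $u_e$ is $-1$ on $P\cap Pg_1$ and $1$ elsewhere. On each overlap, the two functions differ by a constant sign. Hence the $\partial u_\eta$ combine to a cocycle $c$ on $Z$. If one set $P\eta$ is omitted, the intersection graph becomes a path and the signs can be adjusted to agree. So $c$ is a coboundary on the union of any seven of these sets.

For $g\in G$, the set $Pg$ cannot meet all eight sets $P\eta$. Otherwise $gY^{-1}\subseteq P^{-1}P$, and by Lemma~\ref{L:tail} a translate of $Y^{-1}$ lies in $X^{-1}D$. This is impossible, because $X^{-1}D$ is a $4\times4$ box without its corners, whereas $Y^{-1}$ contains all four corners of a $3\times3$ box. Therefore $c=\partial w_g$ on $Pg\cap Z$ for some function $w_g$. Define isometries $J_x\colon\ell^2(Z)\to\ell^2(G)$ by
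\[
J_x\de_z=w_{x^{-1}z}(z)\,\de_{x^{-1}z}.
\]
They satisfy $J_{px}V^c_p=J_x$, so $L$ absorbs $V^c$.

Suppose that a unitary representation $U$ of $P$ extends $V^c$, and put $R_j=U_{b_j}^*U_{a_j}$. Both $R_1R_2U_{x_e}$ and $R_2R_1U_{x_e}$ equal $U_{x_{g_1g_2}}$, so $R_1$ and $R_2$ commute. If $\eta,g_j\eta\in Y$, then $a_j\eta=b_jg_j\eta$, and hence
\[
R_j\de_\eta=c(a_j,\eta)\,c(b_j,g_j\eta)\,\de_{g_j\eta}.
\]
The sign is $-1$ for $(\eta,j)=(e,1)$ and $+1$ for the other seven edges. Going once around $Y$ gives $\de_e=-\de_e$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}

\noindent(i) Apart from Theorem~\ref{T:nsa}(vi), the results of Section~\ref{S:nsa} and Theorem~\ref{T:all} use the group only for cancellation and for the existence of a kernel for $L$. They therefore also hold for every cancellative right LCM monoid, whether or not it embeds in a group.

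To see this, let $[x,y]$ be the class of $(x,y)$ under the equivalence relation on $P\times P$ generated by $(x,y)\sim(px,py)$. Put $J_x\de_y=\de_{[x,y]}$, so that $J_{px}L_p=J_x$ on basis vectors. If $[x,y]=[x,y']$, then some product of operators $L_r$ and $L_r^*$ fixes $\de_x$ and sends $\de_y$ to $\de_{y'}$. In a right LCM monoid this product has the form $L_pL_q^*$. Since it fixes $\de_x$, right cancellation gives $p=q$, and so $y=y'$. Thus each $J_x$ is an isometry, and $J_x^*J_y$ is a kernel for $L$.

\smallskip
\noindent(ii) Our results for merely isometric absorption are less complete. Condition (iii) of Theorem~\ref{T:iso} comes from duality, and we have no analogue of Theorem~\ref{T:all}. By Theorem~\ref{T:ex}, such an analogue would describe a strictly larger class of monoids.

\begin{problem}
For which $P$ is $\Phi_V$ isometric for every isometric representation $V$? Does condition (iv) of Theorem~\ref{T:iso} remain equivalent to the others when $P$ is left reversible?
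\end{problem}

\end{document}
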